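\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\numberwithin{equation}{section}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PP}{{\bf P}}

\begin{document}
\title[8 points on ${\bf P}^1$ and the complex ball]
{A short proof of Kond\=o's theorem on 8 points of ${\bf P}^1$ and automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We pull back automorphic forms on a 5-dimensional complex ball by the periods of 8 points on
the projective line, and show directly that this gives an isomorphism onto the ring of
invariants of the points. Both the ball uniformization of the moduli space and Kond\=o's
description of the cross ratios by additive lifts follow. The proof needs no Torelli theorem,
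no Borcherds product and no computer calculation.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to give a simple proof of the main theorem of Kond\=o \cite{Kon}.
Let $P_1^8$ be the GIT quotient of $(\PP^1)^8$ by $SL(2,\C)$ with equal weights. Let $\calB$
be the 5-dimensional complex ball attached to the lattice
$U\oplus U(2)\oplus D_4\oplus D_4$ with its Gaussian structure, and let $\Gamma(1-i)$ be the
congruence subgroup of level $1-i$ of the unitary group (\S \ref{ball}). The theorem has two
parts (\cite{Kon}, Theorems 3.7, 4.11 and Theorems 7.5, 7.6).

\smallskip
(A) {\it The period map of the $K3$ surfaces attached to $8$ distinct points extends to an
$S_8$-equivariant isomorphism from $P_1^8$ onto the Satake-Baily-Borel compactification
$\bar\calB/\Gamma(1-i)$. Distinct points, the other stable points and the strictly
semi-stable points correspond respectively to the complement of the discriminant locus in the
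ball quotient, the discriminant locus and the cusps.}

\smallskip
(B) {\it A $14$-dimensional space of additive lifts on a domain of type $IV$, restricted to
$\calB$, embeds $\bar\calB/\Gamma(1-i)$ equivariantly in $\PP^{13}$. This embedding is the one
given by the cross ratios of the $8$ points, and its image satisfies $420$ quartic relations.}

\smallskip
The uniformization goes back to Deligne and Mostow \cite{DM}, and the group was identified by
Matsumoto and Yoshida \cite{MY}. Matsumoto and Terasoma \cite{MT} inverted the period map by
theta constants. Kond\=o derives (A) from the Torelli theorem and the surjectivity of the period
map for $K3$ surfaces, Borel's extension theorem, and a study of the degenerations stratum by
stratum. For (B) he finds the divisors of the lifts by means of a Borcherds product.
Freitag and Salvati Manni (\cite{FS2}, \S 2) objected to the use of Borel's theorem, since
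$\Gamma(1-i)$ has torsion. They also observed that (B) holds for the lifts themselves, and not
for their square roots as written in \cite{Kon}; we take (B) in this corrected form. They
showed moreover that the ring $M$ of automorphic forms is isomorphic to the ring $R$ of
invariants. Their proof uses Borcherds products and a computer calculation with the relations
of $R$ to obtain a finite map to $P_1^8$. A separate argument, for which they refer to $K3$
surfaces or to the methods of an earlier paper, is needed to show that this map has degree one.

We go in the opposite direction, from $M$ to $R$, so that neither relations nor a degree have
to be determined. Substituting the periods of $\prod (t-x_k)^{-1/4}dt$ (\S \ref{periods}) in an
automorphic form gives a function of $x_1,\dots,x_8$. An elementary estimate shows that this
function is a polynomial, and we get an injection $M\to R$ (\S \ref{invariants}). The lift
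attached to a tableau changes sign under four transpositions, so its image is a multiple of the
corresponding product of four differences. One limit shows that the multiple is not zero
(\S \ref{lifts}). These products generate $R$, and hence $M\cong R$. Taking Proj gives the
injectivity and the surjectivity of the period map, its extension to the boundary, and (B), all
at once (Theorems \ref{ring}, \ref{uniformization}, \ref{cross}). Finally we check that our
period map is that of the $K3$ surfaces (Proposition \ref{k3period}).

Apart from textbook material we quote two results, both of which are needed just to state the
theorem: the construction of Baily and Borel (\ref{forms}) and the additive lift of Borcherds
(\ref{additive}). The idea of mapping modular forms to invariants is that of Igusa \cite{I}, who
used hyperelliptic periods. The facts on periods in \S \ref{periods} are classical
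(\cite{DM}, \cite{MY}, \cite{BG}, \cite{T}, \cite{L}), and we prove the few that we need. The use
of sign changes to force zeros of a lift comes from Allcock and Freitag \cite{AF} and
\cite{Kon}. Nakano \cite{Na} recently used projective covariance and Hartogs' theorem, much as
in our Proposition \ref{pullback}, to find the constant in a Thomae formula; he takes the
results of \cite{DM} and \cite{MT} as known. Our contribution is the observation that the
pull-back proves the uniformization itself.

Throughout, $U$ is the even unimodular hyperbolic plane, the root lattices $A_1$, $D_4$ are
negative definite, and $U(2)$ is $U$ with the form doubled. A star denotes the dual lattice.
Hermitian forms are linear in the first variable.

\section{The complex ball}\label{ball}

\subsection{Hermitian form}\label{hermite}
Let $\Lambda$ be the free $\Z[i]$-module with basis $e,f,r_1,r_2,r_5,r_6$ and hermitian form $h$
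with Gram matrix
\begin{equation}\label{gram}
\begin{pmatrix}0&1+i\\1-i&0\end{pmatrix}\oplus
\begin{pmatrix}-2&1+i\\1-i&-2\end{pmatrix}\oplus
\begin{pmatrix}-2&1+i\\1-i&-2\end{pmatrix}.
\end{equation}
Let $N$ be the same group with the form $\langle\ ,\ \rangle={\rm Re}\,h$, and let $\rho$ be
multiplication by $i$. Then $N=U\oplus U(2)\oplus D_4\oplus D_4$, where $U$ has the basis $e,f$
and $U(2)$ has the basis $e'=-(1+i)e$, $f'=(1-i)f$. This is the pair $(N,\rho)$ of \cite{Kon}.
Put
$$V=\Lambda\otimes_{\Z[i]}\C=N\otimes\R,\qquad \calC=\{z\in V : h(z,z)>0\},\qquad
\calB=\calC/\C^*.$$
The {\it discriminant locus} $\calH\subset\calB$ is the union of the hyperplanes $h(z,r)=0$ for
$r\in\Lambda$ with $h(r,r)=-2$. Let $\Gamma$ be the unitary group of $\Lambda$, and
$\Gamma(1-i)$ the kernel of its action on $A_N=N^*/N$. On $A_N$ we have the forms
$q_N(\alpha)=\langle\alpha,\alpha\rangle$ and $b_N(\alpha,\alpha')=2\langle\alpha,\alpha'\rangle$,
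both taken modulo 2.

The matrix \eqref{gram} is $1+i$ times an invertible matrix over $\Z[i]$, so
$N^*=(1+i)^{-1}\Lambda$. Define
$$r_3=e+ir_1-(1-i)r_2,\quad r_4=f-(1+i)r_5-ir_6,\quad r_7=-e+ir_5-(1-i)r_6.$$
Then $r_1,\dots,r_6$ is a basis of $\Lambda$, and \eqref{gram} gives
\begin{equation}\label{chain}
h(r_j,r_j)=-2,\qquad h(r_j,r_{j+1})=1+i,\qquad h(r_j,r_k)=0\quad(|j-k|>1).
\end{equation}
For $1\le j\le 7$ let $\alpha_j\in A_N$ be the class of $r_j/(1+i)$, and put
$$\gamma_j(z)=z+\frac{h(z,r_j)}{1+i}\,r_j .$$
This map preserves $\Lambda$, multiplies $r_j$ by $i$ and fixes $r_j^\perp$. Thus
$\gamma_j\in\Gamma$.

\subsection{Lemma}\label{S8}
{\it The rule $\alpha_j\mapsto\{j,j+1\}$ identifies $A_N$ with the group of even subsets
$S\subset\{1,\dots,8\}$ modulo complements, and $q_N(S)=|S|/2$. We have
$\Gamma/\Gamma(1-i)=O(q_N)=S_8$, and $\gamma_j$ induces the transposition $(j,j+1)$.}

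\begin{proof}
The classes $\alpha_1,\dots,\alpha_6$ form a basis over ${\bf F}_2$, and
$\alpha_1+\alpha_3+\alpha_5+\alpha_7=0$. The same is true of the sets $\{j,j+1\}$. By
\eqref{chain}, $q_N$ and $b_N$ agree on these generators with $|S|/2$ and $|S\cap S'|$. An
isometry permutes the 28 pairs, which are the vectors with $q_N=1$, and preserves the relation
of meeting. So it permutes the eight families of seven mutually meeting pairs, and hence comes
from $S_8$. Finally $\gamma_j$ adds $\alpha_j$ to $\alpha_{j\pm1}$ and fixes the other
$\alpha_k$, as does $(j,j+1)$.
\end{proof}

\subsection{The compactification}\label{forms}
An {\it automorphic form of weight} $k$ is a $\Gamma(1-i)$-invariant holomorphic function $F$ on
$\calC$ with $F(\lambda z)=\lambda^{-k}F(z)$. No condition at the cusps is needed, as
$\dim\calB>1$. Let $M_k$ be the space of these forms. Since $\rho\in\Gamma(1-i)$, it is zero
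unless $4$ divides $k$. Put $M=\bigoplus_{k\ge0}M_{4k}$. By Baily and Borel \cite{BB},
$$\bar\calB/\Gamma(1-i)={\rm Proj}\,M .$$
Evaluation of forms embeds $\calB/\Gamma(1-i)$ as an open subset of this variety. The complement
consists of the {\it cusps}, one for each orbit of isotropic lines in $\Lambda$.

\section{Periods of 8 points}\label{periods}

\subsection{}\label{cuts}
Let $Q\subset\C^8$ be the set of $x=(x_1,\dots,x_8)$ with distinct coordinates. A {\it cut} for
$x\in Q$ is a simple piecewise smooth arc $L\subset\C$ from $x_1$ to $x_8$ which passes through
$x_2,\dots,x_7$ in this order. Let $L_j$ be its piece from $x_j$ to $x_{j+1}$. Put
$$\Delta(t)=\prod_{k=1}^8(t-x_k),\qquad \eta=\Delta(t)^{-1/4}dt,$$
with the branch on $\PP^1\setminus L$ which is asymptotic to $t^{-2}dt$ at infinity. The form
$\eta$ is holomorphic on $\PP^1\setminus L$. We mark boundary values from the left and from the
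right of $L$ by $+$ and $-$. Going around $x_1,\dots,x_j$ shows that $\eta^-=i^{-j}\eta^+$ on
$L_j$. The {\it periods}
$$p_j=\int_{L_j}\eta^+\qquad(1\le j\le7)$$
do not change under isotopies of $L$ fixing the $x_k$. They are locally holomorphic in $x$ when
$L$ moves with $x$.

\subsection{Lemma}\label{area}
{\it There is a unique $z=z(x,L)\in V$ with $h(z,r_j)=p_j$ for $1\le j\le7$. It lies in $\calC$;
more precisely,}
\begin{equation}\label{norm}
h(z,z)=\frac i2\int_{\C}\eta\wedge\bar\eta=\int_{\C}|\Delta(t)|^{-1/2}\,d({\rm area}).
\end{equation}

\begin{proof}
Uniqueness is clear. Let $\Phi$ be a primitive of $\eta$ on $\PP^1\setminus L$. The function
$\Phi^+-i^j\Phi^-$ is a constant $a_j$ on $L_j$. Put $a_0=a_8=0$. As $\Phi^+=\Phi^-$ at the two
ends of $L$, we have $a_k=\Phi^+(x_j)-i^k\Phi^-(x_j)$ for $1\le j\le 8$ and $k=j-1,j$. Hence
$(1-i)\Phi^+(x_j)=a_j-ia_{j-1}$, and
$$p_j=\Phi^+(x_{j+1})-\Phi^+(x_j)=\frac i2\bigl((1+i)a_{j-1}-2a_j+(1-i)a_{j+1}\bigr).$$
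By \eqref{chain}, the vector $z=\frac i2\sum a_jr_j$ has $h(z,r_j)=p_j$. Now apply Stokes'
theorem to $\Phi\bar\eta$. Small circles around the $x_k$ contribute nothing in the limit, so
$$\frac i2\int_\C\eta\wedge\bar\eta
=\frac i2\sum_j\int_{L_j}\bigl(\Phi^+\overline{\eta^+}-\Phi^-\overline{\eta^-}\bigr)
=\frac i2\sum_ja_j\bar p_j=h(z,z).$$
\end{proof}

\subsection{Lemma}\label{monodromy}
(i) {\it Let $s\in S_8$, and let $L$, $L'$ be cuts for $x$, $sx$. Then $z(sx,L')=\gamma z(x,L)$
for some $\gamma\in\Gamma$ which induces $s$.}
\smallskip

(ii) {\it Let $g(t)=(at+b)/(ct+d)$ with $ad-bc=1$, and suppose that $L$ avoids the pole of $g$.
Then $z(gx,gL)=\lambda z(x,L)$, where $\lambda^4=\prod_k(cx_k+d)$.}

\begin{proof}
(i) The braid group acts transitively on the isotopy classes of arcs joining the eight points
in some order, and is generated by the half twists about the pieces of any one such arc. So it
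is enough to treat the case where $L'$ is the image of $L$ under the counterclockwise half twist
about $L_j$, and $s=(j,j+1)$.

The piece $L'_{j-1}$ follows $L_{j-1}$ and then the right side of $L_j$. The piece $L'_j$ is
$L_j$ reversed. The piece $L'_{j+1}$ follows the left side of $L_j$ and then $L_{j+1}$. The branch
of $\eta$ is unchanged on the right of $L'_{j-1}$ and on the left of $L'_{j+1}$. Crossing
$L'_{j+1}$, we see that on the right of $L'_j$ the new branch is $i^{-j-1}\eta^+$. (For $j=7$
there is nothing to cross, and $i^{-8}=1$.) Hence
$$p'_{j-1}=p_{j-1}-ip_j,\qquad p'_j=ip_j,\qquad p'_{j+1}=p_{j+1}+p_j,$$
where the indices $0$ and $8$ are to be ignored. The other periods are unchanged. By
\eqref{chain} this says that $z(sx,L')=\gamma_jz(x,L)$.

(ii) Substitute $g(t)-g(x_k)=(t-x_k)/((ct+d)(cx_k+d))$ and $dg=dt/(ct+d)^2$ in the form $\eta$
of $gx$.
\end{proof}

\noindent
By (i) we have a well defined $S_8$-equivariant map $z:Q\to\calC/\Gamma(1-i)$. We call the
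induced map $\phi:Q\to\calB/\Gamma(1-i)$ the {\it period map}.

\subsection{Lemma}\label{rank}
{\it The map $x\mapsto z(x,L)$ has rank $6$ on a dense open subset of $Q$.}

\begin{proof}
Take real $x_1<\dots<x_8$ and the straight cut. Then $\Phi$ maps the upper half plane onto a
convex octagon with all angles $3\pi/4$, and $p_j=\exp(\pi ij/4)\,l_j$, where $l_j$ is the length
of the $j$-th side. By the Schwarz-Christoffel theorem, every such octagon occurs up to
similarity. Every size occurs too, because replacing $x$ by $ax$ $(a>0)$ divides the $l_j$ by
$a$. Any $(l_1,\dots,l_6)$ near $(1,\dots,1)$ belongs to such an octagon, since the last two
sides can be adjusted to close it. By Sard's theorem, $dp_1,\dots,dp_6$ are therefore independent
at some point. The locus of smaller rank does not depend on the cut, by Lemma \ref{monodromy}.
So it is a proper analytic subset of the connected manifold $Q$.
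\end{proof}

\noindent
A point of $\C^8$ is {\it stable} if no four of its coordinates are equal.

\subsection{Lemma}\label{limit}
{\it Let $x^{(n)}\in Q$ converge to a stable point $x^{(0)}\in\C^8$. Then a subsequence of
$z(x^{(n)})$ converges in $\calC/\Gamma(1-i)$. If $x^{(0)}\notin Q$, its limit lies over $\calH$.}

\begin{proof}
Choose a real linear function $l$ on $\C$ which is injective on the countable set of all
coordinates of the $x^{(n)}$, $n\ge0$. After passing to a subsequence and applying one
permutation, we may assume that $l(x_1)<\dots<l(x_8)$ for every $x=x^{(n)}$, $n\geq 1$. Then the
segments $[x_j,x_{j+1}]$ form a cut $L$.

By stability there is an $\varepsilon>0$ such that, for large $n$, no disc of radius
$\varepsilon$ contains four of the $x_k$. Therefore
$$|\Delta(t)|^{-1/4}\le\varepsilon^{-5/4}\sum_k|t-x_k|^{-3/4}.$$
The integral of $|t-x_k|^{-3/4}$ over a segment of length $d$ is at most $8d^{1/4}$. Hence
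\begin{equation}\label{estimate}
|p_j|\le64\,\varepsilon^{-5/4}\,|x_{j+1}-x_j|^{1/4}.
\end{equation}
So the vectors $z(x,L)$ are bounded. Since $\Delta$ is uniformly bounded on the unit disc,
\eqref{norm} bounds $h(z,z)$ below by a positive constant. Thus a subsequence converges in
$\calC$. If $x^{(0)}\notin Q$, then $x^{(0)}_j=x^{(0)}_{j+1}$ for some $j$ by the choice of $l$,
and the limit is orthogonal to $r_j$ by \eqref{estimate}.
\end{proof}

\section{Cross ratios}\label{invariants}

\subsection{}\label{git}
Let $R_k$ be the space of polynomials $P(x_1,\dots,x_8)$ such that
\begin{equation}\label{covariant}
P(gx)=\prod_{j=1}^8(cx_j+d)^{-k}\,P(x)
\end{equation}
for all $g$ as in Lemma \ref{monodromy}. These are the invariant sections of
$\mathcal O(k,\dots,k)$ on $(\PP^1)^8$, and $P_1^8={\rm Proj}\,R$ with $R=\bigoplus R_k$. We recall
some classical facts (\cite{DO}, Chaps.\ I, II). The points of $P_1^8$ are the orbits of stable
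configurations and 35 strictly semi-stable points. The latter correspond to the partitions of
type $(4,4)$ and form one $S_8$-orbit. The space $R_k$ is spanned by the products of differences
$x_a-x_b$ in which each index occurs $k$ times, and $\dim R_1=14$.

A {\it tableau} $\tau=(a_1b_1|a_2b_2|a_3b_3|a_4b_4)$ is a division of $\{1,\dots,8\}$ into four
ordered pairs. The polynomials
$$\mu_\tau=\prod_{\nu=1}^4(x_{a_\nu}-x_{b_\nu})$$
span $R_1$ and define the {\it cross ratio map} $\Theta:P_1^8\to\PP^{13}$. The next lemma is due
to Kempe \cite{Ke}. We include the proof of Howard, Millson, Snowden and Vakil \cite{HMSV}.

\subsection{Lemma}\label{kempe}
{\it The $\mu_\tau$ generate $R$. In particular $\Theta$ is an embedding.}

\begin{proof}
In a product of differences as above, there are as many factors $x_a-x_b$ with $a,b\le4$ as
factors $x_c-x_d$ with $c,d\ge5$. The identity
$$(x_a-x_b)(x_c-x_d)=(x_a-x_c)(x_b-x_d)-(x_a-x_d)(x_b-x_c)$$
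removes them two at a time. In each resulting product, the factors are the edges of a
$k$-regular bipartite multigraph. By Hall's marriage theorem this graph is a union of $k$
perfect matchings.
\end{proof}

\subsection{Proposition}\label{pullback}
{\it For $F\in M_{4k}$, the function $z^*F=F\circ z$ on $Q$ is the restriction of an element of
$R_k$. The ring homomorphism $z^*:M\to R$ is $S_8$-equivariant and injective.}

\begin{proof}
By Lemma \ref{monodromy}, $z^*F$ is a well defined holomorphic function satisfying
\eqref{covariant}, and $z^*$ is equivariant. By Lemma \ref{limit}, $z^*F$ is bounded near each
stable point. So it extends to the set of stable points, by Riemann's extension theorem. The
complement of this set has codimension 3, so $z^*F$ extends to $\C^8$ by Hartogs' theorem.
Taking $g$ diagonal in \eqref{covariant}, we see that this entire function is homogeneous of
degree $4k$. Hence it is a polynomial. If $z^*F=0$, then $F$ vanishes on an open subset of the
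connected domain $\calC$ by Lemma \ref{rank}, and so $F=0$.
\end{proof}

\section{Automorphic forms}\label{lifts}

\subsection{The Weil representation}\label{weil}
A function $\chi:A_N\to\C$ is invariant under the Weil representation of $SL(2,\Z)$ if and only
if it is supported on $q_N=0$ and
$$\chi(\alpha)=\frac18\sum_{\alpha'\in A_N}(-1)^{b_N(\alpha,\alpha')}\chi(\alpha').$$
The characteristic function of a 3-dimensional subspace on which $q_N$ vanishes is invariant,
because such a subspace is its own orthogonal complement.

For an even subset $S$, let $1_S\in\C^8$ be its indicator vector. For $P\in R_1$ put
$$\chi_P(S)=P(1_S).$$
This is a function on $A_N$, since $P$ is unchanged when every $x_k$ is replaced by $1-x_k$. Let
$W$ be the space of all $\chi_P$, and write $\chi_\tau$ for $\chi_{\mu_\tau}$.

Let $I\subset A_N$ be the plane consisting of $0$ and the unions of two pairs of $\tau$. The
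function $\chi_\tau$ vanishes unless $S$ meets each pair of $\tau$ once. Such sets form two cosets
of $I$, on which $\chi_\tau$ is $1$ and $-1$ respectively. So $\chi_\tau$ is the difference of the
characteristic functions of the two maximal totally isotropic subspaces containing $I$. Thus $W$
consists of invariant functions. Up to sign the $\chi_\tau$ are the vectors $f_V$ of
\cite{Kon}, \S 5, and $W$ is the space used there.

\subsection{The additive lift}\label{additive}
For $z\in\calC$ define $\omega_z\in N\otimes_{\Z}\C$ by $\langle\omega_z,v\rangle=h(z,v)$ for
$v\in N$. Its real part is $z$ and its imaginary part is $-\rho(z)$. The map $z\mapsto\omega_z$ is
complex linear and embeds $\calC$ in a connected component $\hat\calD$ of
$$\{\omega\in N\otimes_\Z\C:\ \langle\omega,\omega\rangle=0,\ \langle\omega,\bar\omega\rangle>0\}.$$
This component is the cone over a bounded symmetric domain of type $IV$.

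Write $N=U\oplus K$. We use Borcherds \cite{Bor}, Theorem 14.3, for constant input (see also
\cite{FS1}, \S 3). It associates linearly to each invariant function $\chi$ a holomorphic function
$F_\chi$ on $\hat\calD$, homogeneous of degree $-4$. For $\langle\omega,e\rangle=1$ this function
has the absolutely convergent expansion
\begin{equation}\label{fourier}
F_\chi(\omega)=\frac{\chi(0)}{240}+
\sum_\lambda\chi(\lambda)\sum_{n\ge1}n^3\exp\bigl(2\pi in\langle\omega,\lambda\rangle\bigr),
\end{equation}
where $\lambda$ runs over the vectors of $K^*$ with $\langle\lambda,\lambda\rangle=0$ and
${\rm Im}\langle\omega,\lambda\rangle>0$. The lift is an integral against the theta kernel of $N$,
and so it is equivariant: $F_{\chi\circ\gamma}=F_\chi\circ\gamma$ for every $\gamma\in O(N)$ which
preserves $\hat\calD$.

Restriction to $\calC$ therefore gives an $S_8$-equivariant linear map $W\to M_4$. Let
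$F_\tau\in M_4$ be the image of $\chi_\tau$.

\subsection{Lemma}\label{nonzero}
{\it For $\tau=(15|26|37|48)$, the form $F_\tau$ is not zero.}

\begin{proof}
The class of $e'/2$ is $\alpha_1+\alpha_3=\{1,2,3,4\}$. So $\chi_\tau(e'/2)=1$, while
$\chi_\tau(0)=0$. For $y>0$ let $z_y=ye+f/(1-i)$. Then $h(z_y,z_y)=2y$ and $h(z_y,e)=1$. Write
$\lambda\in K^*$ as $(me'+m'f')/2+\nu$, with $m,m'\in\Z$ and $\nu\in D_4^*\oplus D_4^*$. Then
$$\langle\lambda,\lambda\rangle=mm'+\langle\nu,\nu\rangle,\qquad
h(z_y,\lambda)=m\,\frac{-1+i}2+m'iy.$$
Hence the vectors in \eqref{fourier} have $m,m'\ge0$, and $m'=0$ forces $\nu=0$. Put
$q=-\exp(-\pi)$. By dominated convergence,
$$\lim_{y\to\infty}F_\tau(z_y)=\sum_{m>0\ {\rm odd}}\ \sum_{n\ge1}n^3q^{mn}
=\sum_{n\ge1}\frac{n^3q^n}{1-q^{2n}}.$$
The last series alternates, and its terms decrease strictly in absolute value because $8|q|<1$.
So its sum is not zero.
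\end{proof}

\subsection{Proposition}\label{thomae}
{\it There is a constant $\kappa\neq0$ such that $z^*F_\tau=\kappa\mu_\tau$ for every tableau
$\tau$.}

\begin{proof}
The composite $R_1\to W\to M_4\to R_1$ commutes with $S_8$ and sends $\mu_\tau$ to $z^*F_\tau$.
Hence the polynomial $z^*F_\tau$ changes sign under the four transpositions $(a_\nu,b_\nu)$, and so
is divisible by $\mu_\tau$. Both are homogeneous of degree 4, so the quotient is a constant. It
does not depend on $\tau$, because $S_8$ permutes the tableaux transitively. It is not zero, by
Lemma \ref{nonzero} and the injectivity of $z^*$.
\end{proof}

\section{The uniformization and the projective model}\label{main}

\subsection{Theorem}\label{ring}
{\it The map $z^*:M\to R$ is an $S_8$-equivariant isomorphism of graded rings. The space $W$ has
dimension $14$, and the additive lift maps it isomorphically onto $M_4$.}

\begin{proof}
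The map $z^*$ is injective by Proposition \ref{pullback}, and surjective by Proposition
\ref{thomae} and Lemma \ref{kempe}. In the sequence $R_1\to W\to M_4\to R_1$ the first map is
surjective, the last is bijective, and the composite is multiplication by $\kappa$. So all three
maps are bijective.
\end{proof}

\subsection{Theorem}\label{uniformization}
{\it The period map $\phi$ induces an $S_8$-equivariant isomorphism
$$\tilde\phi:P_1^8\longrightarrow\bar\calB/\Gamma(1-i).$$
It maps the configurations of distinct points onto $(\calB\setminus\calH)/\Gamma(1-i)$, the other
stable configurations onto $\calH/\Gamma(1-i)$, and the $35$ strictly semi-stable points onto the
cusps.}

\begin{proof}
Let $\tilde\phi$ be the isomorphism ${\rm Proj}\,R\to{\rm Proj}\,M$ given by Theorem \ref{ring}.
By the definition of $z^*$, it sends the class of $x\in Q$ to $\phi(x)$. As $\tilde\phi$ is
bijective, it suffices to show that each of the three sets is mapped into the stated one.

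By Lemma \ref{limit} and continuity, a stable configuration with a repeated point goes to
$\calH/\Gamma(1-i)$. Thus no stable point goes to a cusp, and the cusp defined by $e$ is the image
of a strictly semi-stable point. These points form one $S_8$-orbit, so all of them go to cusps.

Now let $x\in Q$. Keep $x_6,x_7,x_8$ fixed and move the other coordinates in a small open set
$\Omega\subset\C^5$. The composite $\Omega\to\calB\to\calB/\Gamma(1-i)$ is injective, since
$\tilde\phi$ is. The first map is then an injective holomorphic map between 5-dimensional
manifolds, and hence open. So the second map is injective near the period of $x$. But it is not
injective near any point of $\calH$, because for $h(r,r)=-2$ the reflection $v\mapsto v+h(v,r)r$
belongs to $\Gamma(1-i)$. Hence the period of $x$ is not in $\calH$.
\end{proof}

\subsection{Theorem}\label{cross}
{\it The lifts of $W$ define an $S_8$-equivariant embedding
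$\Psi:\bar\calB/\Gamma(1-i)\to\PP^{13}$, and $\Psi\circ\tilde\phi=\Theta$. The $F_\tau$ satisfy
exactly the same homogeneous relations as the $\mu_\tau$. Among them are
$420=2^2\cdot3\cdot5\cdot7$ binomial quartic relations.}

\begin{proof}
All but the last assertion follow from Proposition \ref{thomae}, Theorem \ref{ring} and Lemma
\ref{kempe}. For the last one, choose a pair of indices and a division of the other six into three
pairs. There are $28\cdot15=420$ choices. For the choice $78$ and $12|34|56$ we have, omitting
the pair $78$ from each tableau,
\begin{multline*}
F_{13|25|46}\,F_{14|26|35}\,F_{15|24|36}\,F_{16|23|45}\\
=F_{13|26|45}\,F_{14|25|36}\,F_{15|23|46}\,F_{16|24|35}.
\end{multline*}
Indeed, $z^*$ sends both sides to $\kappa^4(x_7-x_8)^4\prod(x_a-x_b)$, where the product is over
$a<b\le6$ with $ab\ne12,34,56$. The other choices follow by symmetry. They give different
relations, since this polynomial determines the choice.
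\end{proof}

\section{$K3$ surfaces}\label{k3}

To complete the proof of (A), we show that $\phi$ is the period map used in \cite{Kon}.

\subsection{}\label{surface}
For $x\in Q$ let $X$ be the elliptic $K3$ surface with Weierstrass equation
$$v^2=u^3+\Delta(t)u,$$
and let $\sigma(t,u,v)=(t,-u,iv)$. A holomorphic 2-form $\omega_X$ is a multiple of $dt\wedge du/v$,
so $\sigma^*\omega_X=i\omega_X$. Kond\=o's surface is the minimal model of
$w^2=y(\Delta_1y^2+\Delta_2)$, where $\Delta_1$ and $\Delta_2$ are the products of the first and of
the last four factors of $\Delta$. The substitution $u=\Delta_1y$, $v=\Delta_1w$ identifies it with
$X$.

Let $S_0$ be the section at infinity and $S_1$ the section $u=v=0$. The fiber over $x_k$ has type
$III$. Let $E_k$ be its component which meets $S_1$ and not $S_0$. Let $H^\pm\subset H^2(X,\Z)$ be
the sublattices on which $(\sigma^*)^2=\pm1$. They are orthogonal complements in a unimodular
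lattice, so their discriminant groups are canonically identified.

A {\it marking} is an isometry $\beta:(H^-,\sigma^*)\to(N,\rho)$ under which the class of
$(E_j+E_{j+1})/2$ corresponds to $\alpha_j$ for $1\le j\le6$. Two markings differ by an element of
$\Gamma(1-i)$. The {\it period} of $X$ is the point of $\calB/\Gamma(1-i)$ given by
$\beta(\omega_X)$. Under the embedding of \ref{additive}, this is the class of
$\beta({\rm Re}\,\omega_X)\in\calC$.

\subsection{Proposition}\label{k3period}
{\it A marking exists, and the period of $X$ is $\phi(x)$.}

\begin{proof}
Let $x$ and a cut $L$ vary over a small ball in $Q$, over which we identify the groups
$H^2(X,\Z)$. Put $z=z(x,L)$. The substitution $u=\Delta^{1/2}u_0$, $v=\Delta^{3/4}v_0$ trivializes the
fibration over $\C\setminus L$. The fiber is the curve $v_0^2=u_0^3+u_0$, which is $\C/\Z[i]$ with a
coordinate $\zeta$. Normalize $\omega_X=\eta\wedge d\zeta$. By \eqref{norm},
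$\langle\omega_X,\bar\omega_X\rangle=4h(z,z)$.

Take a loop in the fiber which avoids $u_0=0,\infty$ and has $\int d\zeta=1$. Its product with the
left side of $L_j$ is a cylinder. Put $s=v/u$. The cylinder lies in the affine open subset
$\Delta(t)=u(s^2-u)$ of $X$, and its ends shrink to the points $u=s=0$ over $x_j$ and $x_{j+1}$. So it
closes up to a 2-cycle, whose class $\delta_j\in H^2(X,\Z)$ has
$\langle\omega_X,\delta_j\rangle=p_j$. Let $\delta_j^\pm\in(H^\pm)^*$ be the projections of $\delta_j$.

The lattice $H^+$ contains the lattice $U\oplus A_1^{\oplus8}$ spanned by a fiber, $S_0$ and the
$E_k$. Hence $H^-\otimes\R$, with the complex structure $\sigma^*$, has complex dimension at most 6.
Give it the hermitian form
$h_X(\xi,\xi')=\langle\xi,\xi'\rangle+i\langle\xi,\sigma^*\xi'\rangle$. The vector
$\xi_X={\rm Re}\,\omega_X$ satisfies
$$h_X(\xi_X,\delta_j^-)=p_j,\qquad h_X(\xi_X,\xi_X)=2h(z,z).$$
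Define a complex linear map $\beta:H^-\otimes\R\to V$, independent of $x$, by
$$h\bigl(\beta(\xi),\,r_j/(1+i)\bigr)=h_X(\xi,\delta_j^-)\qquad(1\le j\le6).$$
Then $\beta(\xi_X)=(1-i)z$. By Lemma \ref{rank} these vectors cover an open subset of $V$. So $\beta$
is surjective, hence bijective, and the $\xi_X$ cover an open set on which $\beta$ preserves norms.
Thus $\beta$ is an isometry, and $\beta(\delta_j^-)=r_j/(1+i)$. It remains to see that $\beta$ is a
marking.

The image of $(H^-)^*$ contains $N^*$, so $\beta(H^-)\subset N$. The lattice $H^+$ has rank 10. It
contains $S_1$, which is not in $U\oplus A_1^{\oplus8}$ because $\langle S_1,E_k\rangle=1$. Therefore
$$|\det H^-|=|\det H^+|\le2^8/4=|\det N|,$$
and $\beta(H^-)=N$. Finally, the cycle $\delta_j$ is disjoint from a general fiber, from $S_0$ and
$S_1$, and from the $E_k$ with $k\ne j,j+1$. Hence $\delta_j^+=n(E_j-E_{j+1})/2$ for an integer $n$.
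As $\delta_j^-\notin H^-$, this integer is odd. So the class of $(E_j+E_{j+1})/2$ corresponds to that
of $\delta_j^-$, which $\beta$ sends to $\alpha_j$.
\end{proof}

\subsection{Remark}
On the way to (B), Kond\=o also determines the divisors of the lifts on the whole domain of type
$IV$. We neither use nor reprove that auxiliary result.

\end{document}
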